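\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\mmod}[1]{\ (\operatorname{mod}^{\times} #1)}

\begin{document}

\title{Lucas congruences for the first nonzero digits\\ of sporadic Ap\'ery-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malik and Straub proved that the fifteen sporadic Ap\'ery-like sequences satisfy the Lucas congruences $A(pn+k)\equiv A(k)A(n)$ modulo every prime $p$. If $p$ divides a single term, these congruences read $0\equiv0$ for almost all $n$. We prove that they hold modulo $p^{\alpha(n)+1}$, where $\alpha(n)$ counts the base $p$ digits $n_j$ of $n$ with $p\mid A(n_j)$, and we determine $A(n)$ modulo this power.

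The exponent $\alpha(n)$ cannot be replaced by the exact valuation of $A(n)$. We show, however, that for all but finitely many primes an exact version holds for almost all $n$: the valuation and the first nonzero $p$-adic digits of $A(n)$ are given by a Lucas product over windows of $O(\log\log n)$ digits. We also obtain a quotient form of Dwork's congruences outside a set of small density.
\end{abstract}

\section{Introduction}

The numbers
\[
  A(n)=\sum_{k=0}^n\binom{n}{k}^2\binom{n+k}{k}^2
\]
come from Ap\'ery's proof \cite{apery} that $\zeta(3)$ is irrational. I.~Gessel \cite{gessel} found that they satisfy the \emph{Lucas congruences}
\begin{equation}\label{eq:lucas}
  A(pn+k)\equiv A(k)A(n)\pmod p,\qquad 0\le k<p,
\end{equation}
for every prime $p$. A.~Malik and A.~Straub \cite[Theorem~3.1]{ms} proved \eqref{eq:lucas} for all fifteen sporadic Ap\'ery-like sequences, which we recall in Section~\ref{sec:review}. A modular approach to such congruences is given in \cite{bty}.

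This theorem has been refined in several ways. Straub \cite{straub} extended it modulo $p^2$, and S.~Pineda Montoya \cite{pineda} recently obtained congruences for $A(p^rn+k)$ modulo $p^{2r}$ and $p^{3r}$. O.~Gorodetsky \cite{gor} found constant term representations which, for all sequences but the one labeled $(\eta)$, have two further consequences. The first is the cross-multiplied form, due to K.~Samol and D.~van Straten \cite{svs}, of the \emph{Dwork congruences}
\begin{equation}\label{eq:dwork}
  \frac{A(n)}{A(\fl{n/p})}\equiv\frac{A(w)}{A(\fl{w/p})}\pmod{p^L},\qquad w=n\bmod p^L .
\end{equation}
For the second, write $n=n_0+n_1p+\cdots$ in base $p$ and put
\[
  \alpha(n)=\#\{j: p\mid A(n_j)\}.
\]
Then $p^{\alpha(n)}$ divides $A(n)$, by a theorem of \'E.~Delaygue \cite{del} that settled conjectures of F.~Beukers.

Suppose that $p$ divides some term. Then $\alpha(n)$ has order $\log n$ for almost all $n$, so that the above congruences, taken modulo any fixed power of $p$, almost always read $0\equiv0$. For binomial coefficients the same defect of Lucas' theorem is repaired by the theorems of Kummer and Anton, which give the valuation and the first nonzero digit; see \cite{granville}. We look for corresponding results for the sporadic sequences.

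In Sections~\ref{sec:lucas} and \ref{sec:cooper} we prove that, for all fifteen sequences and all primes,
\begin{equation}\label{eq:strong}
  A(pn+k)\equiv A(k)A(n)\pmod{p^{\alpha(n)+1}},\qquad 0\le k<p,
\end{equation}
and we compute $A(n)$ modulo $p^{\alpha(n)+1}$ from the digits of $n$ (Theorem~\ref{thm:main}). It follows, for instance, that the $11$-adic valuation of the $n$th Ap\'ery number equals the number of digits $5$ in the base $11$ expansion of $n$.

One would most like to have \eqref{eq:strong} with the exact valuation of $A(n)$ in place of $\alpha(n)$. This is the case $L=1$ of the quotient congruences \eqref{eq:dwork}. Example~\ref{eg:7} shows that these can fail for every $L$, even modulo $p$. In Section~\ref{sec:almost} we prove that such failures are rare. The ratio of the two sides of \eqref{eq:dwork} is exponentially close to $1$, except for a proportion of $n$ that tends to zero with $1/L$. Moreover, for almost all $n$, a product over short windows of digits gives both the exact valuation and the first nonzero digits of $A(n)$ (Theorem~\ref{thm:almost}). This result excludes a few small primes. It covers every $p>5$ for twelve of the sequences, and every $p>173$ for the other three.

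Our proofs work with the recurrences and use no binomial sums. The idea of propagating a congruence along the recurrence goes back to Gessel. It is also used in \cite{straub} and in the proof of \cite[Lemma~1]{del}, where it compares $A(pn+k)$ with $A(pn)$. The transfer matrices below appear in \cite{pineda}, and \cite[Theorem~1.6]{pineda} contains reductions modulo $p$ that are close to the first row of \eqref{eq:Smod}. The contraction argument in Section~\ref{sec:almost} is modeled on the theory of random matrix products \cite{furst}.

\section{Review of the sporadic sequences}\label{sec:review}

The sporadic sequences were found by D.~Zagier \cite{zagier}, G.~Almkvist and W.~Zudilin \cite{az}, and S.~Cooper \cite{cooper}. Each is the integer solution of
\begin{equation}\label{eq:rec}
  (n+1)^\lambda A(n+1)=P(n)A(n)-R(n)A(n-1)
\end{equation}
with $A(-1)=0$ and $A(0)=1$, where either
\begin{align*}
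  \lambda&=2, & P(n)&=an^2+an+b, & R(n)&=cn^2,\quad\text{or}\\
  \lambda&=3, & P(n)&=(2n+1)(an^2+an+b), & R(n)&=n(cn^2+d).
\end{align*}
The parameters are listed in Table~\ref{tbl}. We put $d=0$ if $\lambda=2$. The three sequences with $d\ne0$ are Cooper's.

\begin{table}[h]\centering
\begin{tabular}{|c|l||c|l||c|l|}
\hline
\multicolumn{2}{|c||}{$\lambda=2$: $(a,b,c)$}&\multicolumn{4}{c|}{$\lambda=3$: $(a,b,c,d)$}\\\hline
(a)&$(7,2,-8)$&$(\delta)$&$(7,3,81,0)$&$s_7$&$(13,4,-27,3)$\\
(b)&$(11,3,-1)$&$(\eta)$&$(11,5,125,0)$&$s_{10}$&$(6,2,-64,4)$\\
(c)&$(10,3,9)$&$(\alpha)$&$(10,4,64,0)$&$s_{18}$&$(14,6,192,-12)$\\
(d)&$(12,4,32)$&$(\epsilon)$&$(12,4,16,0)$&&\\
(f)&$(9,3,27)$&$(\zeta)$&$(9,3,-27,0)$&&\\
(g)&$(17,6,72)$&$(\gamma)$&$(17,5,1,0)$&&\\\hline
\end{tabular}
\caption{\label{tbl}The sporadic sequences, labeled as in \cite{ms}}
\end{table}

Throughout, $p$ is a prime and $v$ is the $p$-adic valuation. The valuation of a vector is the least valuation of its entries.

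Each sequence consists of the constant terms of the powers of an integer Laurent polynomial \cite[Theorem~1.1]{gor}. It therefore satisfies the Gauss congruences
\begin{equation}\label{eq:gauss}
  A(p^jn)\equiv A(p^{j-1}n)\pmod{p^j}.
\end{equation}
By \cite[Theorem~1.1]{straub},
\begin{equation}\label{eq:super}
  A(pn)\equiv A(n)\pmod{p^2}\qquad\text{if $p$ is odd.}
\end{equation}
Cooper's sequences satisfy $p\mid A(p-1)$ for all $p$ by \cite[Section~6]{ms}, and $p^{\alpha(n)}\mid A(n)$ by \cite[Corollary~2.5]{gor}. Since $n-1$ ends in $v(n)$ digits $p-1$, we obtain
\begin{equation}\label{eq:div}
  n\mid A(n-1)\qquad\text{if $d\ne0$.}
\end{equation}

Let $\varphi_N(x)$ and $\psi_N(x)$ be the solutions in $\mathbb{Q}(x)$ of the shifted recurrence
\[
  (x+N+1)^\lambda u_{N+1}=P(x+N)u_N-R(x+N)u_{N-1}\qquad(N\ge1)
\]
with $\varphi_0=1$, $\varphi_1=P(x)/(x+1)^\lambda$ and $\psi_0=0$, $\psi_1=1/(x+1)^\lambda$. Then $\varphi_N(0)=A(N)$. The number $A'(N):=\varphi_N'(0)$ is the formal derivative of \cite{straub}, and $B(N):=\psi_N(0)$ is the second solution of \eqref{eq:rec}, with $B(0)=0$ and $B(1)=1$. Put
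\[
  F=\sum_{n\ge0}A(n)t^n,\qquad Q=1-(\lambda-1)at+ct^2,\qquad
  G=(QF^2)^{-1/(\lambda-1)}=\sum_{n\ge0}g(n)t^n .
\]

\begin{lemma}\label{lem:sums}
For $\mathbf{i}=(i_1,\dots,i_\lambda)$, let $g(\mathbf i)=g(i_2-i_1)\cdots g(i_\lambda-i_{\lambda-1})$. Then
\begin{align*}
  \varphi_N(x)&=x^\lambda\sum_{0\le i_1\le\dots\le i_\lambda\le N}
     \frac{A(i_1)\,g(\mathbf i)\,A(N-i_\lambda)}{(x+i_1)\cdots(x+i_\lambda)},\\
  \psi_N(x)&=\sum_{1\le i_1\le\dots\le i_\lambda\le N}
     \frac{A(i_1-1)\,g(\mathbf i)\,A(N-i_\lambda)}{(x+i_1)\cdots(x+i_\lambda)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\theta=t\frac{d}{dt}$ and $\mathcal L=\theta^\lambda-tP(\theta)+t^2R(\theta+1)$, so that $\mathcal LF=0$. We first check the standard factorization
\begin{equation}\label{eq:factor}
  \mathcal L=F^{-1}\theta\,(G^{-1}\theta)^{\lambda-1}F^{-1}.
\end{equation}
If $\lambda=2$, then $\mathcal L=\theta Q\theta-bt+ct^2$. If $\lambda=3$, then $\mathcal L=\theta\sqrt Q\,\theta\sqrt Q\,\theta+u\theta+\frac12\theta(u)$ with $u=-2bt+(c+d)t^2$. Thus both sides of \eqref{eq:factor} have leading coefficient $Q$, and both are multiplied by $(-1)^\lambda$ on taking adjoints (where $\theta^*=-\theta$). Their difference is therefore a power series $h$ if $\lambda=2$, and an operator $h\theta+\frac12\theta(h)$ if $\lambda=3$. It annihilates $F$, so $hF=0$ or $\theta(hF^2)=0$, respectively. Both sides reduce to $\theta^\lambda$ at $t=0$, so $h(0)=0$. Hence $h=0$.

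The operator $\mathcal L$ maps $\sum_N\varphi_N(x)t^{x+N}$ to $x^\lambda t^x$, and $\sum_N\psi_N(x)t^{x+N}$ to $t^{x+1}$. The formulas follow on applying $\mathcal L^{-1}=F\theta^{-1}(G\theta^{-1})^{\lambda-1}F$, where $\theta^{-1}t^{x+i}=t^{x+i}/(x+i)$.
\end{proof}

By \eqref{eq:factor}, $\mathcal L$ annihilates $F\cdot(\log t+\sum_{n\ge1}g(n)t^n/n)$, so its mirror map is $t\exp\sum_{n\ge1}g(n)t^n/n$. This series has integer coefficients. Indeed, its inverse is the integral Fourier expansion of the modular function that parametrizes the sequence \cite{zagier,asz,cooper}. Writing the mirror map as $t\prod_i(1-t^i)^{-e_i}$ with $e_i\in\Z$, we find $g(n)=\sum_{i\mid n}ie_i$ for $n\ge1$. Hence
\begin{equation}\label{eq:g}
  g(n)\in\Z,\qquad g(pn)\equiv g(n)\pmod p.
\end{equation}
Lemma~\ref{lem:sums} gives $A'(N)=\sum_{i=1}^Ng(i)A(N-i)/i$. In $p^jA'(kp^j)$, with $0\le k<p$, only the terms with $p^j\mid i$ survive modulo $p$. So \eqref{eq:gauss} and \eqref{eq:g} imply
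\begin{equation}\label{eq:Aprime}
  p^jA'(kp^j)\equiv A'(k)\pmod p .
\end{equation}

\section{Lucas congruences modulo $p^{\alpha(n)+1}$}\label{sec:lucas}

For digits $0\le k,l<p$, define the $p$-adic integers
\[
  D(k,l)=A(k)+plA'(k),\qquad E(k,l)=B(k)R(pl)A(pl-1).
\]
Let $K(0)=1$ and, for $n\ge1$,
\begin{equation}\label{eq:K}
  K(n)=D(n_0,n_1)\,K(\fl{n/p})-E(n_0,n_1)\,K(\fl{n/p^2}).
\end{equation}

\begin{theorem}\label{thm:main}
For each sequence in Table~\ref{tbl}, each prime $p$ and all $n\ge0$, the number $K(n)$ is divisible by $p^{\alpha(n)}$, and
\begin{equation}\label{eq:AK}
  A(n)\equiv K(n)\pmod{p^{\alpha(n)+1}}.
\end{equation}
Moreover, the congruences \eqref{eq:strong} hold. For the six sequences with $\lambda=3$ and $d=0$, congruence \eqref{eq:AK} simplifies to
\begin{equation}\label{eq:AZ}
  A(n)\equiv\prod_{j\ge0}\bigl(A(n_j)+pn_{j+1}A'(n_j)\bigr)\pmod{p^{\alpha(n)+1}}.
\end{equation}
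\end{theorem}

\begin{example}\label{eg:11}
Take the Ap\'ery numbers $(\gamma)$ and $p=11$. The only digit $k$ with $11\mid A(k)$ is $k=5$. Here $A(5)=819005$ has valuation $1$, and $A'(5)=13276637/5$ is divisible by $11$. So \eqref{eq:AZ} gives
\[
  \frac{A(n)}{A(n_0)A(n_1)\cdots}\equiv1\pmod{11},
\]
and Delaygue's bound $v(A(n))\ge\alpha(n)$ is an equality for all $n$.

Since $\varphi_1(x)=5+12x+\cdots$, the recurrence now shows that $A(11n+1)-5A(11n)$ has valuation exactly $\alpha(n)+1$ whenever $11\nmid n$. Thus the exponent in \eqref{eq:strong} cannot be increased in general, whatever the value of $\alpha(n)$.
\end{example}

\begin{example}\label{eg:7}
Take sequence (b) and $p=7$. We have $A(3)=147$, $A'(3)=1855/6$, $B(3)=1741/36$ and $A(20)\equiv A(6)A(2)\equiv5\pmod 7$. Hence $v(D(3,3))\ge2$ and $v(E(3,3))=2$. Let $N_r=(7^r-1)/2$ be the number with $r$ digits $3$. By \eqref{eq:K} and \eqref{eq:AK}, $v(A(N_r))=r$ if $r$ is even, and $v(A(N_r))>r$ if $r$ is odd.

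The quotients $A(N_r)/A(N_{r-1})$ therefore have valuations alternately $\ge2$ and $\le0$. For every $L\ge1$, congruence \eqref{eq:dwork} with $n=N_{L+1}$ fails even modulo $7$.
\end{example}

To prove the theorem, we write $A(n)$ as an entry of a product of matrices, one for each digit. For $N\ge1$, let
\[
  T_N(x)=\begin{pmatrix}\varphi_N(x)&-\psi_N(x)\\
  R(x+N)\varphi_{N-1}(x)&-R(x+N)\psi_{N-1}(x)\end{pmatrix}.
\]
The recurrence gives $T_N(x)=T_1(x+N-1)\cdots T_1(x)$, so that
\begin{equation}\label{eq:detT}
  \det T_N(x)=\prod_{i=1}^N\frac{R(x+i)}{(x+i)^\lambda}.
\end{equation}
Let $\kappa=\lambda$ if $d=0$, and $\kappa=2$ if $d\ne0$. With $J=\operatorname{diag}(1,p^\kappa)$ and $q=p^j$, put
\[
  S_j(z)=J^{-j}\,T_q(qz)\,J^j,\qquad
  V_j(n)=\begin{pmatrix}A(qn)\\ q^{-\kappa}R(qn)A(qn-1)\end{pmatrix}.
\]
Then $V_j(n+1)=S_j(n)V_j(n)$ and $V_j(pm)=JV_{j+1}(m)$. For $n=pm+k$ with $0\le k<p$, it follows that
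\begin{equation}\label{eq:digit}
  V_j(n)=U_j(n)\,J\,V_{j+1}(m),\qquad U_j(n):=S_j(pm+k-1)\cdots S_j(pm),
\end{equation}
where $U_j(n)$ is the identity if $k=0$.

Let $\RR$ be the ring obtained from $\Z_p[z]$ by inverting $z+1$ and all polynomials congruent to $1$ modulo $p$. Its elements have $p$-integral Taylor coefficients at every $z\in\Z_p$ with $z\not\equiv-1\pmod p$. Only such arguments occur in \eqref{eq:digit}.

\begin{lemma}\label{lem:S}
For $j\ge0$, the entries of $S_j(z)$ lie in $\RR$, and
\begin{equation}\label{eq:Smod}
  S_j(z)\equiv\begin{pmatrix}P(z)/(z+1)^\lambda&-\beta_j(z)/(z+1)^\lambda\\
  \beta^*_j(z+1)&0\end{pmatrix}\pmod{p\RR},
\end{equation}
where $\beta_j,\beta_j^*\in\F_p[z]$ satisfy
\begin{equation}\label{eq:beta}
  \beta_j\beta_j^*=R,\qquad \beta_j(0)\,\beta_{j+1}^*=\beta_1^*.
\end{equation}
\end{lemma}

\begin{proof}
For $j=0$, take $\beta_0=1$ and $\beta_0^*=R$. Let $j\ge1$ and $q=p^j$. We put $x=qz$ in Lemma~\ref{lem:sums} and use
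\begin{equation}\label{eq:local}
  \frac q{qz+i}\in p\RR,\qquad\frac i{qz+i}\in1+p\RR\qquad(0<i<q).
\end{equation}
This shows that $\varphi_q(qz)\in\RR$, and that only the indices $0$ and $q$ contribute modulo $p$. With $y=z/(z+1)$, we get
\[
  \varphi_q(qz)\equiv A(q)(1+y^\lambda)+g(q)(y+\dots+y^{\lambda-1}).
\]
By \eqref{eq:gauss} and \eqref{eq:g}, we may replace $q$ by $1$ on the right. Hence $\varphi_q(qz)\equiv\varphi_1(z)$, which settles the upper left entry.

Now assume $d=0$; the case $d\ne0$ is completed in Section~\ref{sec:cooper}. In the same way,
\begin{equation}\label{eq:d0}
  q^\lambda\psi_q(qz)\equiv\frac{A(q-1)}{(z+1)^\lambda},\qquad
  \varphi_{q-1}(qz)\equiv A(q-1),\qquad q^\lambda\psi_{q-1}(qz)\equiv0 .
\end{equation}
This gives \eqref{eq:Smod} with $\beta_j=A(q-1)$ and $\beta_j^*=A(q-1)R$. By \eqref{eq:detT}, $\det S_j=c^q$. So $cA(q-1)^2\equiv c$, which is the first identity in \eqref{eq:beta}.

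The last two congruences in \eqref{eq:d0} involve no denominator $z+1$, and remain valid at $z=p-1$. Applying $T_{q-1}((p-1)q)$ to $V_0((p-1)q)$, we find
\[
  A(pq-1)\equiv A(q-1)A((p-1)q)\equiv A(q-1)A(p-1)\pmod p.
\]
Therefore $\beta_j(0)\beta^*_{j+1}=A(q-1)^2A(p-1)R=\beta_1^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=pm+k$ with $0\le k<p$. Let $l$ be the last digit of $m$, and write $q=p^j$ and $U=U_j(n)$. By Lemma~\ref{lem:S}, the entries of $U$ are $p$-integral. Since $\beta_j\beta_j^*=R$, the two entries in its first row satisfy \eqref{eq:rec} modulo $p$ as functions of $k$. Comparing the values at $k=0,1$ gives
\begin{equation}\label{eq:U}
  U_{11}\equiv A(k),\qquad U_{12}\equiv-\beta_j(0)B(k),\qquad
  U_{21}\equiv\beta_j^*(k)A(k-1)\pmod p.
\end{equation}

We claim that $U_{11}\equiv D(k,l)\pmod{p^{\alpha(k)+1}}$. Only the case $p\mid A(k)$ needs proof. Since $\varphi_{kq}(qz)\in\Z_p[[z]]$, we have by \eqref{eq:Aprime}
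\[
  U_{11}=\varphi_{kq}(qpm)\equiv A(kq)+plA'(k)\pmod{p^2}.
\]
If $p$ is odd, the claim follows from \eqref{eq:super}. If $p=2$, then $k=1$ and $(A(1),A(2))$ is one of $(2,10)$, $(4,20)$, $(6,42)$, $(4,28)$, $(4,40)$, $(4,48)$, $(2,18)$, $(6,54)$. So $A(2)\equiv A(1)\pmod4$, and the claim follows from \eqref{eq:gauss}.

Write the entries of $V_j(n)$ as $p^{\alpha(n)}X_j(n)$ and $p^{\alpha(\fl{n/p})}Y_j(n)$. Then $X_j(0)=1$, $Y_j(0)=0$, and \eqref{eq:digit} becomes
\begin{align*}
  X_j(n)&=p^{-\alpha(k)}U_{11}X_{j+1}(m)+p^{\kappa-\alpha(k)-\alpha(l)}U_{12}Y_{j+1}(m),\\
  Y_j(n)&=U_{21}X_{j+1}(m)+p^{\kappa-\alpha(l)}U_{22}Y_{j+1}(m).
\end{align*}
As $\kappa\ge2$, all coefficients are $p$-integral. By induction on $n$, so are all $X_j(n)$ and $Y_j(n)$. The second equation and \eqref{eq:U} give
\[
  Y_j(n)\equiv\beta_j^*(k)A(k-1)X_{j+1}(m)\pmod p.
\]
In particular, $\beta_1^*(l)A(l-1)\equiv Y_1(l)=p^{-\kappa}R(pl)A(pl-1)$. We substitute for $Y_{j+1}(m)$ in the first equation, and use \eqref{eq:U} and the second identity in \eqref{eq:beta}. The result is
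\begin{equation}\label{eq:X}
  X_j(n)\equiv\frac{D(k,l)}{p^{\alpha(k)}}X_{j+1}(m)
   -\frac{E(k,l)}{p^{\alpha(k)+\alpha(l)}}X_{j+2}(\fl{m/p})\pmod p .
\end{equation}
The two coefficients are $p$-integral, because $p^\kappa\mid E(k,l)$, and they do not depend on $j$. By \eqref{eq:K} and induction, $K(n)/p^{\alpha(n)}$ is $p$-integral and congruent to $X_j(n)$ modulo $p$ for every $j$. The case $j=0$ is \eqref{eq:AK}. If $\kappa=3$, the last term of \eqref{eq:X} vanishes, which gives \eqref{eq:AZ}.

Finally, $E(k,l)K(\fl{m/p})$ is divisible by $p^{\alpha(m)+1}$. Modulo this power,
\[
  A(pm+k)\equiv K(pm+k)\equiv D(k,l)K(m)\equiv A(k)A(m),
\]
which is \eqref{eq:strong}.
\end{proof}

\section{Proofs for Cooper's sequences}\label{sec:cooper}

In this section $d\ne0$. The polynomial $R$ now has only a simple zero at the origin, and we compensate for this with \eqref{eq:div}. Note that $R(z)=cz(z-\xi)(z+\xi)$, with $\xi=\frac13$ for $s_7$ and $\xi=\frac14$ for $s_{10}$ and $s_{18}$. Also, $c$ and $d$ have the same prime factors.

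\begin{lemma}\label{lem:det}
If $p\nmid c$ and $j\ge1$, then
\[
  \det S_j(z)\in c\,\frac{(z+\xi)(z+1-\xi)}{(z+1)^2}\,(1+p\RR).
\]
\end{lemma}

\begin{proof}
Let $q=p^j$ and $\Pi_e=\prod_{i=1}^q(qz+i+e)$. By \eqref{eq:detT}, $\det S_j=c^q\,\Pi_\xi\Pi_{-\xi}/\Pi_0^2$. For $e\in\{0,\pm\xi\}$, the numbers $i+e$ represent all classes modulo $q$. If $i+e\equiv i'$ with $0<i'<q$, then $qz+i+e\in i'(1+p\RR)$. Hence
\[
  \Pi_e\in q!\,(z+e')(1+p\RR),
\]
where $e'=(i+e)/q$ for the unique $i$ that makes this number $p$-integral. For $e=0$ we have $e'=1$. For $e=\pm\xi$ we obtain two fractions in $(0,1)$ that have the same denominator as $\xi$ and add up to $1$. They are therefore $\xi$ and $1-\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:S} for $d\ne0$]
Let $j\ge1$ and $q=p^j$. By \eqref{eq:div}, the numbers $H(i)=A(i-1)/i$ are integers. Put
\[
  \sigma_j=\sum_{0<i<q}H(i)g(q-i),\qquad \tau_j=\sigma_j+H(q).
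\]
By \eqref{eq:local}, for $0<i<q$ we have, modulo $p\RR$,
\[
  \frac{A(i-1)}{qz+i}\equiv H(i),\qquad\frac{A(q-1-i)}{qz+i}\equiv-H(q-i).
\]
Also $A(q-1)/(qz+q)=H(q)/(z+1)$. Lemma~\ref{lem:sums} now shows that the following three functions lie in $\RR$ and satisfy
\begin{align}
  q^2\psi_q(qz)&\equiv\frac{\tau_j+\sigma_jz}{(z+1)^3},\nonumber\\
  q^{-1}\varphi_{q-1}(qz)&\equiv\tau_j-\sigma_j(z+1),\qquad q\,\psi_{q-1}(qz)\equiv0.\label{eq:c2}
\end{align}
Indeed, in the first sum only the terms with $i_2=i_3=q$ survive, and in the second only those with $i_1=i_2=0$. In the third, every term has a factor $q/(qz+i_2)\in p\RR$. Since $R(qz+q)/q\equiv d(z+1)$, we obtain \eqref{eq:Smod} with
\[
  \beta_j(z)=\tau_j+\sigma_jz,\qquad\beta_j^*(z)=dz(\tau_j-\sigma_jz).
\]
If $p\mid d$, then $R$ and $\beta_j^*$ vanish modulo $p$, and \eqref{eq:beta} is trivial. Assume $p\nmid d$. Lemma~\ref{lem:det} gives
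\[
  d(\tau_j+\sigma_jz)(\tau_j-\sigma_j-\sigma_jz)\equiv c(z+\xi)(z+1-\xi),
\]
and hence
\begin{equation}\label{eq:c3}
  d\sigma_j^2\equiv-c,\qquad d\tau_j(\tau_j-\sigma_j)\equiv c\,\xi(1-\xi)\pmod p .
\end{equation}

To relate $j$ and $j+1$, consider the upper left entry of
\[
  T_{pq-1}(qz)=T_{q-1}(q(z+p-1))\;T_{(p-1)q}(qz).
\]
The last factor equals $J^jS_j(z+p-2)\cdots S_j(z)J^{-j}$, so its lower left entry lies in $q^2\Z_p[[z]]$. The congruences \eqref{eq:c2} involve no denominator $z+1$, so we may replace $z$ by $z+p-1$ in them. Thus
\[
  q^{-1}\varphi_{pq-1}(qz)\equiv(\tau_j-\sigma_jz)\,\varphi_{(p-1)q}(qz)\pmod{p\Z_p[[z]]}.
\]
We compare coefficients of $z$, using \eqref{eq:Aprime} and $A((p-1)q)\equiv A(p-1)\equiv0$. This gives $A'(pq-1)\equiv\tau_jA'(p-1)$. By \eqref{eq:c2}, $A'(p^j-1)\equiv-\sigma_j$ for all $j\ge1$. Therefore
\[
  \sigma_{j+1}\equiv\tau_j\sigma_1\pmod p .
\]
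Squaring and using \eqref{eq:c3}, we find $\tau_j^2\equiv1$. Hence $\beta_j\beta_j^*=dz+cz^3=R$.

The second congruence in \eqref{eq:c3} now shows that $\tau_j\sigma_j$ is independent of $j$ modulo $p$. So $\tau_j\tau_{j+1}\sigma_1\equiv\tau_{j+1}\sigma_{j+1}\equiv\tau_1\sigma_1$, and $\tau_j\tau_{j+1}\equiv\tau_1$. Together with $\tau_j\sigma_{j+1}\equiv\sigma_1$, this says that $\beta_j(0)\beta^*_{j+1}=\beta_1^*$.
\end{proof}

\section{Congruences for almost all indices}\label{sec:almost}

Theorem~\ref{thm:main} gives the first nonzero digit of $A(n)$ whenever $v(A(n))=\alpha(n)$. This may be rare. For the Ap\'ery numbers and $p=5$ we have $D(1,2)=125$, so that $v(A(n))>\alpha(n)$ for almost all $n$. We now prove congruences relative to the exact valuation.

For nonzero $x,y$ and $e>0$, we write $x\equiv y\mmod{p^e}$ if $v(x/y-1)\ge e$. No term of a sporadic sequence is zero. Indeed, if $d=0$ there is a prime that divides no term \cite[Table~4]{ms}, and $s_7$ and $s_{10}$ are positive \cite[Table~2]{ms}. For $s_{18}$ and $p=2$ we have $D(1,l)=6+16l$ and $8\mid E(1,1)$, so $v(A(n))=\alpha(n)$.

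Call $p$ \emph{good} if $p\nmid c$ and, in the case $d\ne0$, also $p>173$. Define
\[
  A^\sharp(m)=\begin{cases}A(pm),&\text{if $v(A(pm))\le v(A(pm+1))$,}\\ A(pm+1),&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:almost}
Let $A$ be a sequence from Table~\ref{tbl} and $p$ a good prime. There are constants $\rho,C>0$ and a sequence $\varepsilon_L\to0$ such that the following holds for all $r,L\ge1$, with $w_j=\fl{n/p^j}\bmod p^L$.
\begin{enumerate}
\item[(i)] For all but at most $\varepsilon_Lp^r$ integers $0\le n<p^r$,
\begin{equation}\label{eq:quot}
  \frac{A(n)}{A(\fl{n/p})}\equiv\frac{A(w_0)}{A(\fl{w_0/p})}\mmod{p^{\rho L}}.
\end{equation}
\item[(ii)] For all but at most $(\varepsilon_L+Crp^{-\rho L})p^r$ integers $0\le n<p^r$,
\begin{equation}\label{eq:window}
  A(n)\equiv\frac{A(w_0)}{A^\sharp(\fl{w_0/p})}\prod_{j\ge1}\frac{A^\sharp(w_j)}{A^\sharp(\fl{w_j/p})}\mmod{p^{\rho L}}.
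\end{equation}
\end{enumerate}
In particular, if $L=\lceil C'\log\log X\rceil$ with $C'$ large enough, then \eqref{eq:window} holds for all but $o(X)$ integers $n\le X$.
\end{theorem}

If $L=1$ and $p\nmid A(n)$, the right-hand side of \eqref{eq:window} is congruent modulo $p$ to the Lucas product $A(n_0)A(n_1)\cdots$. Similar products over windows describe binomial coefficients modulo prime powers \cite{granville}. By Example~\ref{eg:7}, the exceptional set in (i) cannot be omitted for any $L$.

For the rest of this section, $p$ is good. Then $R\ne0$ in $\F_p[z]$, so $\beta_j(0)\ne0$ by \eqref{eq:beta}. Let $\Gamma_j(m)$ be the matrix whose rows are $(1,0)$ and the first row of $S_j(pm)$. It lies in $\mathrm{GL}_2(\Z_p)$, and
\[
  W_j(m):=\Gamma_j(m)V_j(pm)=\begin{pmatrix}A(p^j\cdot pm)\\A(p^j(pm+1))\end{pmatrix}.
\]
Write $m^{(i)}=\fl{m/p^i}$. By \eqref{eq:digit},
\[
  W_j(m)=M_j(m)W_{j+1}(m^{(1)}),\qquad
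  M_j(m):=\Gamma_j(m)\,J\,U_{j+1}(m)\,\Gamma_{j+1}(m^{(1)})^{-1}.
\]
By Lemma~\ref{lem:S}, $M_j(m)$ is $p$-integral, and
\begin{equation}\label{eq:lip}
  M_j(m)\equiv M_j(m')\pmod{p^s}\qquad\text{if $m\equiv m'\pmod{p^s}$.}
\end{equation}
For a nonzero vector $W$, let $W^\sharp$ be its first entry of least valuation, and let $\overline W=W/W^\sharp$. Thus $A^\sharp(m)=W_0(m)^\sharp$. Put
\[
  f_j(m)=\frac{W_j(m)^\sharp}{W_{j+1}(m^{(1)})^\sharp},\qquad
  \Delta_j(m)=v(\det M_j(m))-2v(f_j(m)).
\]
The number $\Delta_j(m)$ measures how strongly $M_j(m)$ contracts directions. We first show that it is positive on average. Let $\chi_j(m)=1$ if the first entry of $V_{j+1}(m)$ has larger valuation than the second, and $\chi_j(m)=0$ otherwise.

If $d\ne0$, we also put $\omega(m)=v((m+\xi)(m+1-\xi))$, $k_1=\fl{p\xi}$ and $k_2=\fl{p(1-\xi)}=p-1-k_1$. The fractional part of $p\xi$ is $\xi$ or $1-\xi$. Therefore
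\begin{equation}\label{eq:omega}
  \omega(pm+k_1)=1+v(m+\xi),\qquad\omega(pm+k_2)=1+v(m+1-\xi),
\end{equation}
and $\omega(pm+k)=0$ for all other digits $k$. If $d=0$, we put $\omega=0$. In both cases $v(\det S_{j+1}(n))=\omega(n)$ for $n\not\equiv-1\pmod p$, by \eqref{eq:detT} and Lemma~\ref{lem:det}.

\begin{lemma}\label{lem:count}
For all $j,m\ge0$, the number $Z$ of digits $k$ with $\chi_j(pm+k)=1$ satisfies $Z\le(p-1)/2$ if $d=0$, and $Z\le(p+42)/5$ if $d\ne0$.
\end{lemma}

\begin{proof}
For $N\ge1$, let $\Psi_N(x)=\psi_N(x)\prod_{i=1}^N(x+i)^\lambda\in\Z[x]$. Then $\Psi_1=1$ and $\Psi_2(x)=P(x+1)$. By Lemma~\ref{lem:sums},
\begin{equation}\label{eq:Psi}
  \deg\Psi_N\le\lambda(N-1),\qquad\Psi_N(-1)=(N-1)!^\lambda A(N-1).
\end{equation}
Consider the interval of digits $[0,p-1]$ if $d=0$, and the three intervals $[0,k_1]$, $(k_1,k_2]$, $(k_2,p-1]$ if $d\ne0$. Within an interval, the vectors $V_{j+1}(pm+k)$ are related by matrices in $\mathrm{GL}_2(\Z_p)$. Dividing by their common power of $p$ and reducing, we obtain nonzero vectors $(u_k,y_k)\in\F_p^2$, and $Z$ counts the $k$ with $u_k=0$.

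Suppose that $u_k=0$ and that $k+N$, with $N\ge1$, lies in the same interval. By Lemma~\ref{lem:S}, $u_{k+N}=-\psi_N(k)\beta_{j+1}(k)y_k$, and $\beta_{j+1}(k)y_k\ne0$. So $u_{k+N}=0$ forces $p\mid\Psi_N(k)$. In particular, $N\neq1$.

Let $d=0$. If $p$ divides no term of the sequence, then $Z=0$. This covers $p=2$, because $A(1)=b$ is odd whenever $c$ is. If $p$ is odd and $Z>(p-1)/2$, then $u_k=0$ for all even $k$, so $p\mid P(k)$ for all odd $k\le p-2$. We inspect $P(1)$ for $p=3$, and $\gcd(P(1),P(3))$ for $p\ge5$. With $p\nmid c$, this leaves
\[
  p=3:\ (\eta),(\alpha),(\epsilon),(\gamma);\qquad p=5:\ \text{(b)},\text{(g)};\qquad p=7:\ (\epsilon),(\zeta).
\]
In each of these cases $p$ divides no term \cite[Table~4]{ms}.

Let $d\ne0$. No prime factor of $A(1)A(2)A(3)$ exceeds $47$. By \eqref{eq:Psi}, the distances $2$, $3$, $4$ between consecutive zeros in the same interval therefore occur at most $3$, $6$, $9$ times in total. There are at least $Z-3$ such distances, and their sum is at most $p-3$. Hence $p-3\ge5(Z-3)-(3\cdot3+2\cdot6+9)$, as claimed.
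\end{proof}

From now on, $m$ is uniformly distributed on $\{0,\dots,p^r-1\}$ for some $r\ge0$. Then $m^{(i)}$ and $m\bmod p^s$ have distributions of the same kind. A statement that depends on $s$ holds \emph{with high probability} if it fails with probability $O(p^{-\rho s})$. Here $\rho\in(0,1)$ and the implied constant depend only on $A$ and $p$, and not on $j$ or $r$. We allow $\rho$ to decrease from one occurrence to the next.

\begin{lemma}\label{lem:drift}
With high probability,
\[
  \sum_{i=0}^{s-1}v\bigl(\det M_{j+i}(m^{(i)})\bigr)\le5s
  \qquad\text{and}\qquad\sum_{i=0}^{s-1}\Delta_{j+i}(m^{(i)})\ge\rho s .
\]
If $m<p^s$, the first sum is always at most $4s$.
\end{lemma}

\begin{proof}
Let $m_0,m_1,\dots$ be the digits of $m$, and let
\[
  e(m)=v(\det U_{j+1}(m))=\sum_{0\le k<m_0}\omega(pm^{(1)}+k).
\]
The matrix $U_{j+1}(m)$ raises the valuation of a vector by at most $e(m)$. The matrix $J$ raises that of $V_{j+1}(m)$ by at most $\kappa\chi_j(m)$. Hence
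\[
  v(\det M_j(m))=\kappa+e(m),\qquad\Delta_j(m)\ge\kappa-e(m)-2\kappa\chi_j(m).
\]
If $d\ne0$, let $h(k)$ count how many of $k_1,k_2$ are at most $k$; its mean over all digits is $1+1/p$. If $d=0$, let $h=0$. By \eqref{eq:omega}, $e(m)+\omega(m)\le h(m_0)+\omega(m^{(1)})$. Summing, we get
\[
  \sum_{i<s}e(m^{(i)})\le\sum_{i<s}h(m_i)+\omega(m^{(s)}).
\]
We have $\omega(0)=0$. Also, $\omega(m)\ge t$ has probability $O(p^{-t})$ for $t\ge1$, because it requires $p^t$ to divide one of the positive integers $(m+\xi)/\xi$ and $(m+1-\xi)/\xi$, which are less than $4p^r$. As $\kappa+h\le4$, this proves the claims on the first sum.

The second sum is at least $\sum_{i<s}x_i-\omega(m^{(s)})$, where
\[
  x_i=\kappa-h(m_i)-2\kappa\chi_{j+i}(m^{(i)}).
\]
The variable $x_i$ is bounded and depends only on $m^{(i)}$. If $i\ge r$, then $x_i=\kappa$. If $i<r$, then by Lemma~\ref{lem:count} the mean of $x_i$ given $m^{(i+1)}$ is at least $\kappa/p$ for $d=0$, and at least
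\[
  2-\Bigl(1+\frac1p\Bigr)-\frac{4(p+42)}{5p}=\frac{p-173}{5p}>0
\]
for $d\ne0$. We reveal the digits from the top down and apply the Azuma--Hoeffding inequality. With high probability, $\sum_{i<s}x_i\ge2\rho s$ and $\omega(m^{(s)})\le\rho s$.
\end{proof}

The next two lemmas show that $f_j(m)$ hardly depends on the high digits of $m$, or on $j$ when $j$ is large.

\begin{lemma}\label{lem:localdep}
Let $m'=m\bmod p^s$. With high probability,
\[
  \overline W_j(m)\equiv\overline W_j(m')\pmod{p^{\rho s}},\qquad
  f_j(m)\equiv f_j(m')\mmod{p^{\rho s}}.
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is large. Let $t=\fl{s/7}$ and
\[
  M=M_j(m)\cdots M_{j+t-1}(m^{(t-1)}),\qquad f=\prod_{i<t}f_{j+i}(m^{(i)}),\qquad u=\overline W_{j+t}(m^{(t)}).
\]
Then $Mu=f\,\overline W_j(m)$. Define $M',f',u'$ in the same way from $m'$. By \eqref{eq:lip}, $M\equiv M'\pmod{p^{s-t}}$. Therefore
\[
  ff'\det\bigl(\overline W_j(m),\overline W_j(m')\bigr)\equiv\det M\cdot\det(u,u')\pmod{p^{s-t}}.
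\]
We apply Lemma~\ref{lem:drift} to $m$ and to $m'$. With high probability $v(\det M)\le5t<s-t$, so that $v(\det M')=v(\det M)$, and both $2v(f)$ and $2v(f')$ are at most $v(\det M)-\rho t$. The determinant on the left then has valuation at least $\rho t$.

Each of its columns has the form $(1,x)$ with $x\in\Z_p$, or $(x,1)$ with $x\in p\Z_p$. So the two columns have the same form and are congruent modulo $p^{\rho t}$. This proves the first claim.

Now apply the first claim also to $j+1$, $m^{(1)}$ and $s-1$, and use
\[
  f_j(m)\,\overline W_j(m)=M_j(m)\,\overline W_{j+1}(m^{(1)}).
\]
With high probability, $f_j(m)\equiv f_j(m')\pmod{p^{\rho s}}$. By Lemma~\ref{lem:drift} with $\fl{\rho s/10}$ in place of $s$, also $v(f_j(m))\le v(\det M_j(m))\le\rho s/2$ with high probability. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:level}
For $j\ge1$, the congruence $f_j(m)\equiv f_{j-1}(m)\mmod{p^{\rho j}}$ fails with probability $O(p^{-\rho j})$.
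\end{lemma}

\begin{proof}
By Lemma~\ref{lem:localdep}, we may replace $m$ by $m\bmod p^s$, where $s=\fl{j/8}$. Since $W_i(0)^\sharp=1$, the last claim of Lemma~\ref{lem:drift} shows that all vectors $W_i(m)$ and $W_i(m^{(1)})$ then have valuation at most $4s\le j/2$. By \eqref{eq:gauss},
\[
  W_j(m)\equiv W_{j-1}(m),\qquad W_{j+1}(m^{(1)})\equiv W_j(m^{(1)})\pmod{p^j}.
\]
In each pair, the entries selected by $\sharp$ are thus in the same position and agree $\operatorname{mod}^\times p^{j/2}$. Taking their quotients proves the claim.
\end{proof}

It remains to show that $A(n)$ is rarely much more divisible than the vector $V_0(n)$.

\begin{lemma}\label{lem:tight}
The proportion of $n<p^r$ with $v(A(n))\ge v(V_0(n))+e$ tends to $0$ as $e\to\infty$, uniformly for $r\ge e$.
\end{lemma}

\begin{proof}
Suppose that $n$ and $n+N$ both have this property, where $e,N\ge1$. Let $\mu=v(V_0(n))$, so that $v(R(n)A(n-1))=\mu$, and let $\Pi=\prod_{i=1}^N(n+i)^\lambda$. The matrix $\Pi\,T_N(n)$ has integer entries. Hence $v(\Pi\,V_0(n+N))\ge\mu$, and so $v(\Pi A(n+N))\ge\mu+e$. From
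\[
  \Pi A(n+N)=\Pi\varphi_N(n)A(n)-\Psi_N(n)R(n)A(n-1)
\]
we conclude that $p^e\mid\Psi_N(n)$.

Fix $N_0$. Among any $N_0$ consecutive integers, all those with the stated property, except possibly the largest, are roots of $\Psi_1\cdots\Psi_{N_0}$ modulo $p^e$. This polynomial is nonzero by \eqref{eq:Psi}, so the proportion of its roots modulo $p^e$ tends to $0$. The proportion in question is therefore at most $1/N_0+o(1)$, and $N_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
If $r\le L$, both congruences are identities, so let $r>L$. High probability now refers to the parameter $L$. Put
\[
  \Omega(m)=\frac{A^\sharp(m)}{A^\sharp(m^{(1)})},\qquad\Phi(m)=\frac{A(m)}{A^\sharp(m^{(1)})},
\]
and let $m'=m\bmod p^L$. Since $A^\sharp(m)=\prod_{j\ge0}f_j(m^{(j)})$, we have
\[
  \Omega(m)=f_0(m)\prod_{j\ge1}\frac{f_j(m^{(j)})}{f_{j-1}(m^{(j)})}.
\]
We compare this with the same product for $m'$. To the factors with $j\le L/2$ we apply Lemma~\ref{lem:localdep} with $s=L-j$. To the factors with $j>L/2$, in both products, we apply Lemma~\ref{lem:level}. The probabilities of failure add up to $O(Lp^{-\rho L/2})$. So, with high probability,
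\begin{equation}\label{eq:Omega}
  \Omega(m)\equiv\Omega(m')\mmod{p^{\rho L}}.
\end{equation}

Next, $\Phi(m)$ is the first entry of $U_0(m)\Gamma_0(m^{(1)})^{-1}\overline W_0(m^{(1)})$. By Lemmas~\ref{lem:S} and \ref{lem:localdep}, $\Phi(m)\equiv\Phi(m')\pmod{p^{\rho L}}$ with high probability. Moreover,
\[
  v(\Phi(m))\le\bigl(v(A(m))-v(V_0(m))\bigr)+v(\det U_0(m)).
\]
The last term is at most the valuation of $\prod_{i=1}^{p-1}R(pm^{(1)}+i)$, a fixed nonzero polynomial in $m^{(1)}$. Suppose that $m$ ranges over at least $p^L$ values. Then Lemma~\ref{lem:tight} shows that $v(\Phi(m))\le\rho L/2$ with probability $1-o(1)$ as $L\to\infty$, uniformly in the range. With such probability, therefore,
\begin{equation}\label{eq:Phi}
  \Phi(m)\equiv\Phi(m')\mmod{p^{\rho L/2}}.
\end{equation}

Finally, we have the identities
\[
  \frac{A(n)}{A(n^{(1)})}=\frac{\Phi(n)\,\Omega(n^{(1)})}{\Phi(n^{(1)})},\qquad
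  A(n)=\Phi(n)\prod_{j=1}^{r-1}\Omega(n^{(j)}).
\]
Part (i) follows from the first, by \eqref{eq:Phi} for $n$ and by \eqref{eq:Omega} and \eqref{eq:Phi} for $n^{(1)}$ with $L-1$ in place of $L$. Part (ii) follows from the second, by one application of \eqref{eq:Phi} and $r-1$ applications of \eqref{eq:Omega}.
\end{proof}

\section{Conclusion and open questions}

Theorem~\ref{thm:main} holds for all fifteen sequences and all primes. Theorem~\ref{thm:almost} falls short of this range in finitely many cases. If $p\mid c$, the matrices $\Gamma_j(m)$ need not be invertible over $\Z_p$, and our argument does not apply. For Cooper's sequences, the condition $p>173$ comes from the crude count in Lemma~\ref{lem:count}. Does Theorem~\ref{thm:almost} hold for every prime?

We have not tried to optimize $\rho$, and it would be interesting to know when it can be taken close to $1$, the value suggested by \eqref{eq:dwork}. Also, Lemma~\ref{lem:tight} gives no useful rate of decay. If the proportion in that lemma decays exponentially in $e$, then so does $\varepsilon_L$ in $L$, and $A^\sharp$ can be replaced by $A$ in \eqref{eq:window}. We do not know whether this is the case.

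\end{document}
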